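\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{formalone}{Theorem 1 (Formal Version)}
\newtheorem*{formaltwo}{Theorem 2 (Formal Version)}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Holo}{\textsc{Holo}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Fixed Points of Analytic Contractions in Every Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $\eps$-fixed point of a holomorphic self-map of the unit ball of an arbitrary norm on $\C^k$ can be computed in time polynomial in $k$ and $\log(1/\eps)$. The algorithm is deterministic and has no access to the norm. It makes $O(kL+L^3)$ queries, where $L=\log(k/\eps)$ under a standard normalization. These maps are the nonexpansive maps of complex analysis, and the result is a polynomial-time version of the Earle--Hamilton fixed point theorem for balls.

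Our second result concerns real spaces. For a real-analytic map that is nonexpansive in an arbitrary norm on $\R^k$, we find an $\eps$-fixed point in time $\eps^{-1/2}\cdot\poly(k,\log(1/\eps))$, with polynomial dependence on the analyticity parameters. The dependence on $\eps$ improves quadratically on the iterations of Banach and Halpern.

Both results follow a path of fixed points whose linearization may be exponentially ill-conditioned. The conditioning affects the number of steps only logarithmically, because the path is holomorphic in a large disc and can be extrapolated from a tiny piece of itself.
\end{abstract}

\section{Introduction}

Banach's theorem~\cite{Ban22} comes with an algorithm: apply the map repeatedly. If the map contracts distances by a factor $1-\gamma$, this reaches an $\eps$-fixed point, meaning a point that the map moves by at most $\eps$, in about $(1/\gamma)\log(1/\eps)$ steps. For a nonexpansive map, Halpern's variant~\cite{Hal67} needs $O(1/\eps)$ steps in any normed space~\cite{SS17}. Both bounds are exponential when $\gamma$ and $\eps$ are written in binary. The main algorithmic question in this area is which contractions admit something faster.

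We work in the black-box model. The algorithm sends points to an oracle for the map and receives the values. Its \emph{query complexity} is the number of points sent, and its \emph{time complexity} is the number of bit operations performed outside the oracle.\medskip

\noindent\textbf{Prior work on contraction fixed points.}
Progress has come one norm at a time. The Euclidean case is solved by the ellipsoid method~\cite{STW93}. For the $\ell_\infty$-norm on $[0,1]^k$, Chen, Li and Yannakakis showed that $O(k\log(1/\eps))$ queries suffice~\cite{CLY25}. They later implemented this algorithm in time $(k\log(1/\eps))^{O(k)}$ and proved a decomposition theorem~\cite{CLY26}, which Feodorov and Haslebacher~\cite{FH26} used to reach subexponential time. Quasi-polynomial time~\cite{SF26} and then polynomial time~\cite{Ope26,Fea26} followed.

For the other $\ell_p$-norms, polynomial query bounds are due to Haslebacher, Lill, Schnider and Weber~\cite{HLSW25}. Polynomial time was obtained for even $p$ by Daskalakis, Farina and Zhang~\cite{DFZ26}, for $p=1$ by Chen and Daskalakis~\cite{CD26}, and for every fixed $p$ by Fan and Kim~\cite{FK26}.

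Each of these algorithms uses the formula for its norm. None applies to the spectral norm or the trace norm on matrices, and the problem for general norms has served as a hardness assumption~\cite{ADF26}. We place no restriction on the norm and assume instead that the map is analytic.\medskip

\noindent\textbf{Our first contribution.}
A holomorphic map of a bounded domain into itself is automatically nonexpansive in the Carath\'eodory metric of the domain. Earle and Hamilton~\cite{EH70} showed that it is a contraction if its image stays away from the boundary, and applied Banach's theorem. The resulting iteration has a cost polynomial in $1/\eps$. We know of no better bound in growing dimension. Our first theorem improves it exponentially.

\begin{theorem}\label{thm:holo}
Let $f$ be a holomorphic self-map of the open unit ball of any norm on $\C^k$ that is within a factor $\poly(k)$ of the Euclidean norm. An $\eps$-fixed point of $f$ can be found deterministically with $O(kL+L^3)$ queries and in time $\poly(k,L)$, where $L=\log(2k/\eps)$.
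\end{theorem}

No Lipschitz bound on $f$ is assumed. Without holomorphy this is Brouwer's problem, which needs exponentially many queries even for Lipschitz maps~\cite{HPV89}. For $L\le\sqrt{k}$ the query bound is $O(kL)$. This matches the form of the bound in~\cite{CLY25}, and here it is attained in polynomial time and in every norm. The linear dependence on $k$ is necessary (Proposition~\ref{prop:lower}).

If the image of $f$ lies in a slightly smaller ball, the algorithm also approximates the fixed point itself (Corollary~\ref{cor:near}). As an application in the spectral norm, we solve the matrix Dyson equation in polynomial time at exponentially small distance from the real axis (Corollary~\ref{cor:dyson}).\medskip

\noindent\textbf{Our second contribution.}
The formal version of Theorem~\ref{thm:holo} allows any convex domain, at a cost linear in how far the domain is from a complex ball. This lets us return to real spaces.

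\begin{theorem}\label{thm:real}
Let $f$ be a nonexpansive self-map of the closed unit ball of any norm on $\R^k$ that is within a factor $\poly(k)$ of the Euclidean norm. Suppose that $f$ has a holomorphic extension, bounded by $\poly(k)$, to a complex neighborhood of radius $1/\poly(k)$. Then an $\eps$-fixed point can be found deterministically in time $\eps^{-1/2}\cdot\poly(k,\log(1/\eps))$, using only real queries.
\end{theorem}

The hypothesis holds, for example, for nonexpansive polynomial maps of fixed degree. The reason for the square root is that a real $(1-\gamma)$-contraction preserves a complex tube of thickness about $\sqrt{\gamma}$ around its domain.

The path of solutions to $z=tf(z)$ is classical~\cite{Bro67,Hal67}, also for holomorphic maps~\cite{GR84}. Analytic continuation along a homotopy is used in the holomorphic embedding method of Trias~\cite{Tri12} and in Barvinok's interpolation method~\cite{Bar16}. The usual analysis of path following by Newton's method~\cite{SS93} is polynomial in the condition number, which can be of order $1/\eps$ here. What we add is a path-following analysis that is logarithmic in the condition number and uses point evaluations only, together with the tube construction.

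Both theorems depend on analyticity, so they fall short of two larger goals. They give no new bound for arbitrary nonsmooth contractions. They also do not decide whether $O(k\log(1/\eps))$ queries and polynomial time can be achieved together for the $\ell_\infty$-norm.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm on vectors and for the operator norm it induces. A norm $\norm{\cdot}$ is \emph{$\rho$-conditioned} if $|z|/\rho\le\norm{z}\le\rho|z|$ for all $z$. Norms on $\C^k$ satisfy $\norm{\lambda z}=|\lambda|\norm{z}$ for all $\lambda\in\C$. The complex derivative of a holomorphic map $f$ is denoted by $Df$.

A query consists of a point $x$ of the domain with dyadic real and imaginary parts, together with an integer $b$. The oracle returns a dyadic vector, of length polynomial in $b$ and the input size, within Euclidean distance $2^{-b}$ of $f(x)$. All numerical parameters below are powers of two, which costs only constant factors, and $\eps\le 1/2$.

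\begin{definition}[$\Holo(\eps,\alpha,\rho,k)$]
We are given $\eps$, parameters $\alpha,\rho\ge1$, and oracle access to a holomorphic map $f:\Omega\to\Omega$. The set $\Omega\subset\C^k$ is open and convex, and
\[
B\subseteq\Omega\subseteq\alpha B,
\]
where $B$ is the open unit ball of a $\rho$-conditioned norm $\norm{\cdot}$. The goal is a point $x\in\Omega$ with $\norm{f(x)-x}\le\eps$. The algorithm has no access to $\Omega$ or to the norm, and may query only points of $\Omega$.
\end{definition}

The setting of Theorem~\ref{thm:holo} is the case $\alpha=1$. We use the following theorem as a black box.

\begin{theorem}[Earle and Hamilton~\cite{EH70}]\label{thm:EH}
Let $\Omega\subset\C^k$ be a bounded connected open set. Let $g:\Omega\to\Omega$ be holomorphic, with $g(\Omega)$ at positive distance from the complement of $\Omega$. Then $g$ has a unique fixed point, and the iterates of $g$ converge to it from every starting point.
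\end{theorem}

We also need three textbook facts. They hold for functions with values in any finite-dimensional complex normed space.
\begin{enumerate}
\item \emph{Cauchy's estimates.} If $\varphi(\zeta)=\sum_j a_j\zeta^j$ has norm at most $H$ for $|\zeta|<r$, then $a_j$ has norm at most $Hr^{-j}$.
\item \emph{Vitali's theorem.} A pointwise limit of uniformly bounded holomorphic functions on an open subset of $\C^n$ is holomorphic.
\item \emph{Hermite's formula.} Let $\varphi$ be holomorphic on a neighborhood of a closed disc with boundary $\Gamma$. Let $P$ be the polynomial of degree less than $N$ that agrees with $\varphi$ at distinct interior points $s_0,\ldots,s_{N-1}$. Then every interior point $u$ satisfies
\begin{equation}\label{eq:hermite}
\varphi(u)-P(u)=\frac{1}{2\pi i}\oint_\Gamma\frac{\varphi(\zeta)}{\zeta-u}\prod_{j=0}^{N-1}\frac{u-s_j}{\zeta-s_j}\,d\zeta .
\end{equation}
\end{enumerate}

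\section{The Algorithm for Holomorphic Maps}\label{sec:holo}

This section proves Theorem~\ref{thm:holo} in the following form.

\begin{formalone}
Let $L=\log_2(2k\alpha\rho/\eps)$. The problem $\Holo(\eps,\alpha,\rho,k)$ can be solved deterministically with $O(\alpha(kL+L^3))$ queries, each at precision $O(L^2)$, and in time $\alpha\cdot\poly(k,L)$. If the oracle returns real vectors at real points, then all queries and the output are real.
\end{formalone}

We first explain the obstacle. For $t<1$ the map $tf$ has a unique fixed point $z(t)$, which is an $\eps$-fixed point of $f$ once $1-t\le\eps/\alpha$. Near the end of this path, Newton's method is only guaranteed to converge within distance $\poly(\eps/k)$ of the solution. A tangent predictor would therefore have to take exponentially many steps.

However, the same fixed point exists for all \emph{complex} parameters within distance $(1-t)/\alpha$ of $t$, and it depends holomorphically on the parameter. So we compute $z$ at $O(L)$ parameters that are exponentially close to $t$, where a Newton-type iteration works. We then extrapolate over a constant fraction of the disc. The interpolation error decreases exponentially with the number of nodes, so the prediction lands back in the region of convergence. Extrapolating from such close nodes amplifies numerical errors by $2^{O(L^2)}$, and we pay for this with $O(L^2)$ bits of precision.

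Set $\delta=\eps/(8\alpha)$, and let $M$ be the least power of two with
\[
M\ \ge\ 64\,k\alpha^2\rho^3/\delta^2 .
\]
Then $M\ge2^{14}$ and $\log M=O(L)$. The remaining parameters are
\[
N=7\log_2M,\qquad h=M^{-5},\qquad \tau=M^{-6},\qquad \eta=M^{-6N-7}.
\]
Note that $N\le M$, so $N\tau\le h$. We write $\tilde f(x)$ for an oracle answer with error at most $\eta$. The operation $\operatorname{round}$ moves a vector by at most $\eta$ onto a dyadic grid with $O(L^2)$ fractional bits, and it keeps real vectors real.

\begin{algorithm}[t]
\caption{Algorithm for $\Holo(\eps,\alpha,\rho,k)$}\label{alg:main}
Set $t\gets0$ and $x\gets0$.\\
\While{$1-t>4\delta$}{
Let $A$ be the matrix with columns $\big(\tilde f(x+he_\ell)-\tilde f(x)\big)/h$ for $\ell=1,\ldots,k$, and let $T=(I-tA)^{-1}$.\\
\For{$j=0,\ldots,N-1$}{
Set $s_j\gets t+j\tau$ and $y_j\gets x$.\\
Repeat $6N+2$ times: $y_j\gets\operatorname{round}\big(y_j-T(y_j-s_j\tilde f(y_j))\big)$.
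}
Let $r$ be the largest power of two with $r\le(1-t)/\alpha$, and set $t'\gets t+r/4$.\\
Set $x'\gets\operatorname{round}\Big(\sum_{j}\lambda_jy_j\Big)$, where $\lambda_j=\prod_{\ell\ne j}\dfrac{t'-s_\ell}{s_j-s_\ell}$.\\
Set $t\gets t'$ and $x\gets x'$.
}
\Return $x$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:holo}]\ \medskip

\noindent\textbf{Overview.}
Call one pass through the outer loop of Algorithm~\ref{alg:main} a \emph{round}. We show that the invariant
\begin{equation}\label{eq:inv}
t\in[0,1-\delta]\qquad\text{and}\qquad|x-z(t)|\le h
\end{equation}
holds before and after every round. Lemma~\ref{lem:path} constructs the path $z$, and Lemma~\ref{lem:bounds} bounds all relevant derivatives by $M$. Lemma~\ref{lem:local} shows that the inner loop computes each $z(s_j)$ to high precision. Lemma~\ref{lem:extra} shows that extrapolation restores~\eqref{eq:inv}.\medskip

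\noindent\textbf{Correctness.}
The first lemma is the only place where we use the geometry of $\Omega$.

\begin{lemma}\label{lem:path}
Fix $t\in[0,1)$. For every $(s,w)\in\C\times\C^k$ with
\[
\alpha|s-t|+\norm{w}<1-t,
\]
the equation $Z=sf(Z)+w$ has a unique solution $Z(s,w)\in\Omega$. This solution is holomorphic in $(s,w)$.
\end{lemma}

\begin{proof}
Let $\mu=1-t-\alpha|s-t|-\norm{w}>0$. For $y\in\Omega$ and $\norm{v}<\mu$ we have
\[
sf(y)+w+v=tf(y)+u,\qquad\text{where } u=(s-t)f(y)+w+v .
\]
Since $\norm{f(y)}\le\alpha$, we get $\norm{u}<1-t$. Thus $u/(1-t)\in B\subseteq\Omega$, and $tf(y)+u\in\Omega$ by convexity. So the map $y\mapsto sf(y)+w$ sends $\Omega$ to a set at distance at least $\mu$ from the complement of $\Omega$.

Theorem~\ref{thm:EH} now gives a unique fixed point, which is the limit of the iterates starting at $0$. Each iterate is holomorphic in $(s,w)$ and lies in the bounded set $\Omega$. Vitali's theorem shows that the limit is holomorphic.
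\end{proof}

Write $z(s)=Z(s,0)$. By uniqueness this does not depend on the choice of $t$ in Lemma~\ref{lem:path}.

\begin{lemma}\label{lem:bounds}
For every $t\in[0,1-\delta]$ the following hold.
\begin{enumerate}
\item The closed Euclidean ball of radius $1/M$ around $z(t)$ lies in $\Omega$. On this ball, $|Df|\le M$ and $Df$ is $M$-Lipschitz.
\item The matrix $I-tDf(z(t))$ is invertible, and its inverse has operator norm at most $M$.
\item The function $z$ is holomorphic, with $|z|\le M$, on the disc $|s-t|<(1-t)/\alpha$. Moreover, $|z'(t)|\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of $\Omega$ has Euclidean norm at most $\alpha\rho$. We take the items in order.\medskip

\noindent\textbf{First item.}
Since $z(t)=tf(z(t))$, convexity gives $z(t)+(1-t)B\subseteq\Omega$. Hence $\Omega$ contains the open Euclidean ball of radius $4a$ around $z(t)$, where $a=\delta/(4\rho)\ge1/M$.

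Cauchy's estimate along complex lines gives $|Df|\le\alpha\rho/(2a)\le M$ within distance $2a$ of $z(t)$. Apply the estimate again, to $Df$. Within distance $a$ of $z(t)$, the derivative of $Df$ in any unit direction is then at most $\alpha\rho/(2a^2)=8\alpha\rho^3/\delta^2\le M$.\medskip

\noindent\textbf{Second item.}
Let $J$ be the derivative of $w\mapsto Z(t,w)$ at $w=0$. Differentiating $Z=tf(Z)+w$ gives $(I-tDf(z(t)))J=I$. The map $Z(t,\cdot)$ sends $(1-t)B$ into $\alpha B$, so Cauchy's estimate gives $\norm{Jv}\le\alpha\norm{v}/(1-t)$ for every $v$. Therefore $|J|\le\alpha\rho^2/\delta\le M$.\medskip

\noindent\textbf{Third item.}
By Lemma~\ref{lem:path}, $z$ is holomorphic on the disc and takes values in $\Omega$. The radius of the disc is at least $\delta/\alpha$, so $|z'(t)|\le\alpha^2\rho/\delta\le M$.
\end{proof}

We can now analyze a single round.

\begin{lemma}\label{lem:local}
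Suppose a round starts with~\eqref{eq:inv}. Then all its queries lie in $\Omega$, the matrix $T$ exists, and the inner loop ends with
\[
|y_j-z(s_j)|\le h\tau^N/4\qquad\text{for every } j.
\]
\end{lemma}

\begin{proof}
Let $W$ be the closed Euclidean ball of radius $4Mh\le1/M$ around $z(t)$. The first item of Lemma~\ref{lem:bounds} applies on $W$, and $W$ contains $x$ and every $x+he_\ell$.

Each column of $A$ differs from the corresponding column of $Df(x)$ by at most $Mh/2+2\eta/h\le Mh$. Also $|Df(x)-Df(z(t))|\le Mh$. Hence
\[
|A-Df(z(t))|\le(\sqrt k+1)Mh\le M^2h .
\]
Since $M\cdot M^2h\le1/2$, the second item of Lemma~\ref{lem:bounds} and a Neumann series show that $T$ exists and $|T|\le2M$.

Fix a node $s=s_j$. We have $t\le s\le t+h\le1-\delta$, because $1-t>4\delta$ and $h\le\delta$. The third item of Lemma~\ref{lem:bounds} then gives $|z(s)-z(t)|\le Mh$. The point $z(s)$ is fixed by the map
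\[
\Psi(y)=y-T(y-sf(y)).
\]
Using $T(I-tA)=I$, we find $D\Psi(y)=T\,(sDf(y)-tA)$. For $y\in W$,
\[
|sDf(y)-tA|\le|s-t|\,|Df(y)|+|Df(y)-A|\le Mh+4M^2h+M^2h\le6M^2h .
\]
So $|D\Psi|\le12M^3h\le1/M$ on the convex set $W$.

Let $E_n$ be the distance from $y_j$ to $z(s)$ after $n$ repetitions. Initially $E_0\le h+Mh\le2Mh$. As long as $E_n\le2Mh$, the current point lies in $W$. Accounting for the oracle error and the rounding, we then have
\[
E_{n+1}\le E_n/M+2M\eta+\eta\le E_n/M+3M\eta .
\]
This is again at most $2Mh$, so all iterates stay in $W\subseteq\Omega$. Summing the recurrence gives $E_n\le2Mh\cdot M^{-n}+4M\eta$. At $n=6N+2$ this is
\[
6M^{-6N-6}\le M^{-6N-5}/4=h\tau^N/4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:extra}
If a round starts with~\eqref{eq:inv}, then it ends with~\eqref{eq:inv}.
\end{lemma}

\begin{proof}
First, $1-t'\ge\frac34(1-t)>3\delta$. Next, $r>(1-t)/(2\alpha)>2\delta/\alpha\ge4h$, so every node $s_j$ lies in $[t,t']$.

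Let $P$ interpolate the exact values $z(s_j)$, so that $P(t')=\sum_j\lambda_jz(s_j)$. Let $\Gamma$ be the circle of radius $3r/4$ around $t$. It lies inside the disc in the third item of Lemma~\ref{lem:bounds}. Every $\zeta\in\Gamma$ is at distance at least $r/2$ from $t'$ and from each $s_j$, while $|t'-s_j|\le r/4$. Thus~\eqref{eq:hermite} gives
\[
|z(t')-P(t')|\le\frac{3r/4}{r/2}\cdot M\cdot2^{-N}=\tfrac32M^{-6}\le h/4 .
\]

It remains to account for the errors in the $y_j$. In the product defining $\lambda_j$, each numerator has absolute value at most $1$ and each denominator has absolute value at least $\tau$. Hence
\[
\sum_j|\lambda_j|\le N\tau^{-(N-1)}\le\tau^{-N}.
\]
By Lemma~\ref{lem:local}, $|\sum_j\lambda_jy_j-P(t')|\le h/4$. Rounding adds at most $\eta\le h/4$, and so $|x'-z(t')|\le h$.
\end{proof}

The invariant holds initially because $z(0)=0$. By Lemma~\ref{lem:extra} it holds when the algorithm stops, and at that point $1-t\le4\delta$. The output lies in $\Omega$ by Lemma~\ref{lem:bounds}. Since $f(z(t))-z(t)=(1-t)f(z(t))$, we get
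\[
\norm{f(x)-x}\le(1-t)\,\alpha+\rho(M+1)h\le\eps/2+\eps/2=\eps .
\]
If real queries receive real answers, then by induction $x$, $A$, $T$ and every $y_j$ are real.\medskip

\noindent\textbf{Query complexity and time complexity.}
Each round multiplies $1-t$ by a factor of at most $1-1/(8\alpha)$. So there are at most $\lceil8\alpha\ln(2\alpha/\eps)\rceil=O(\alpha L)$ rounds. A round makes $k+1+N(6N+2)=O(k+L^2)$ queries at precision $\log_2(1/\eta)=O(L^2)$.

Every increment of $t$ is a power of two that is at least $h$, so $t$ and the nodes have $O(L)$ bits. All stored vectors are rounded to $O(L^2)$ bits. A round inverts one $k\times k$ matrix exactly and performs polynomially many other operations on numbers of polynomial length. It therefore takes $\poly(k,L)$ time.
\end{proof}

In the strict setting of Earle and Hamilton, the output is also close to the fixed point.

\begin{corollary}\label{cor:near}
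Let $f$ be holomorphic on the open unit ball of a $\rho$-conditioned norm on $\C^k$, with $\norm{f}\le1-\gamma$ everywhere. A point within distance $\eps$ of its unique fixed point can be found with $O(kL+L^3)$ queries and in time $\poly(k,L)$, where $L=\log_2(2k\rho/(\eps\gamma))$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:EH} applies to $sf$ whenever $|s|<1/(1-\gamma)$. As in Lemma~\ref{lem:path}, $z$ is holomorphic on this disc, with $\norm{z}\le1$. Every point of $[0,1]$ is at distance at least $\gamma$ from the boundary of the disc, so $\norm{z'}\le1/\gamma$ on $[0,1]$.

Run Algorithm~\ref{alg:main} with $\alpha=1$ and accuracy $\eps\gamma$. It stops with $1-t\le\eps\gamma/2$. By~\eqref{eq:inv}, $\norm{x-z(1)}\le\rho h+\eps/2\le\eps$.
\end{proof}

Our application is the matrix Dyson equation of random matrix theory. Helton, Rashidi Far and Speicher~\cite{HRS07} proved existence and uniqueness of its solution using Theorem~\ref{thm:EH}, and computed the solution by iteration. In the next corollary, $\norm{\cdot}$ is the spectral norm, and $\re X$ and $\im X$ are the Hermitian matrices with $X=\re X+i\im X$.

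\begin{corollary}\label{cor:dyson}
Let $\Lambda$ be an $n\times n$ matrix with $\im\Lambda\succeq\theta I$, where $0<\theta\le1$. Let $\Phi$ be a positive linear map on $n\times n$ matrices, and suppose both are given with entries in $\mathbb{Q}[i]$. The solution of
\[
G=(\Lambda-\Phi(G))^{-1},\qquad \im G\prec0,
\]
can be computed to within $\eps$ in time polynomial in the input length, $\log(1/\theta)$ and $\log(1/\eps)$.
\end{corollary}

\begin{proof}
With $W=iG$, the equation becomes $W=\varphi(W):=(-i\Lambda+\Phi(W))^{-1}$ on the set $\re W\succ0$. The matrix being inverted has real part at least $\theta I$. So $\varphi$ preserves this set and satisfies $\norm{\varphi}\le1/\theta$.

Take $Q\ge\max(1,\norm{\Lambda}+\norm{\Phi}/\theta)$. Then $V=\varphi(\varphi(W))$ is the inverse of a matrix $X$ with $\norm{X}\le Q$ and $\re X\succeq\theta I$. Hence
\[
\re V=(X^{-1})^*(\re X)X^{-1}\succeq(\theta/Q^2)I .
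\]
The Cayley transform $C(V)=(V-I)(V+I)^{-1}$ maps $\{\re V\succ0\}$ biholomorphically onto the open spectral unit ball. Since $\norm{V+I}\le2/\theta$, we have
\[
I-C(V)^*C(V)=4\big((V+I)^{-1}\big)^*(\re V)(V+I)^{-1}\succeq(\theta^3/Q^2)I .
\]
So $f=C\circ\varphi\circ\varphi\circ C^{-1}$ satisfies $\norm{f}\le1-\gamma$ with $\gamma=\theta^3/(2Q^2)$, and it can be evaluated exactly in polynomial time.

The map $\varphi$ sends fixed points of $\varphi\circ\varphi$ to fixed points of $\varphi\circ\varphi$. There is only one such point, so $\varphi$ fixes it. Finally, $C^{-1}(Y)=2(I-Y)^{-1}-I$ is $(8/\gamma^2)$-Lipschitz for $\norm{Y}\le1-\gamma/2$. Apply Corollary~\ref{cor:near} with $k=n^2$, $\rho=O(n)$ and accuracy $\eps\gamma^2/8$.
\end{proof}

The standard resisting-oracle argument for linear equations~\cite{Nem92} shows that the query bound is optimal up to a logarithmic factor at inverse-polynomial accuracy $\eps<k^{-3/2}/2$.

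\begin{proposition}\label{prop:lower}
For $\eps<k^{-3/2}/2$, every deterministic algorithm for $\Holo(\eps,1,1,k)$ makes more than $k/2-1$ queries in the worst case.
\end{proposition}

\begin{proof}
Suppose the algorithm queries $x^1,\ldots,x^q$ with $q\le k/2-1$ and outputs $x^{q+1}$. After seeing $x^j$, choose a unit vector $u_j$ orthogonal to $x^1,\ldots,x^j$ and to $u_1,\ldots,u_{j-1}$. With $\gamma=1/k$, let
\[
f(x)=\gamma u_1+(1-\gamma)\sum_{j=1}^q\langle x,u_j\rangle u_{j+1}.
\]
This is an affine self-map of the open Euclidean ball. The value $f(x^j)$ depends only on $u_1,\ldots,u_j$, so the queries can be answered as they arrive.

Let $v=f(x^{q+1})-x^{q+1}$. Since $\langle x^{q+1},u_{q+1}\rangle=0$, the sum $\sum_{j=1}^{q+1}(1-\gamma)^{q+1-j}\langle v,u_j\rangle$ telescopes to $\gamma(1-\gamma)^q\ge1/(2k)$. The Cauchy--Schwarz inequality gives $|v|\ge k^{-3/2}/2>\eps$.
\end{proof}

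\section{A Quadratic Speedup in Every Real Norm}\label{sec:real}

We now deduce Theorem~\ref{thm:real}.

\subsection{Complexification and analytic maps}

Let $\norm{\cdot}$ be a $\rho$-conditioned norm on $\R^k$ with closed unit ball $U$. Extend it to $\C^k$ by
\[
\norm{z}_{\C}=\max_{\vartheta\in\R}\norm{\re(e^{i\vartheta}z)} ,
\]
where real and imaginary parts are now taken coordinatewise. This is a complex norm that agrees with $\norm{\cdot}$ on $\R^k$. For real $x$ and $y$ it satisfies
\begin{equation}\label{eq:cx}
\max(\norm{x},\norm{y})\le\norm{x+iy}_{\C}\le\norm{x}+\norm{y}.
\end{equation}
In particular it is $2\rho$-conditioned. Let $B_{\C}$ be its open unit ball.

We allow a general domain: a compact convex set $K$ with $U\subseteq K\subseteq RU$ for some $R\ge1$.

\begin{definition}
Let $0<\sigma\le1\le H$. A map $f:K\to K$ is \emph{$(\sigma,H)$-analytic} if it has a holomorphic extension to $K+\sigma B_{\C}$ that satisfies $\norm{f}_{\C}\le H$ there.
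\end{definition}

\begin{formaltwo}
Let $f:K\to K$ be $(\sigma,H)$-analytic and nonexpansive with respect to $\norm{\cdot}$, and set
\[
S=\sqrt{\frac{R^3H}{\sigma^3\eps}},\qquad L=\log_2\frac{2k\rho RH}{\sigma\eps}.
\]
Given $\eps,\rho,R,\sigma,H$ and oracle access to $f$ at real points of $K$, a deterministic algorithm finds $x\in K$ with $\norm{f(x)-x}\le\eps$. It makes $O(S(kL+L^3))$ queries and runs in time $S\cdot\poly(k,L)$.
\end{formaltwo}

\subsection{An invariant complex tube}

Put $\gamma=\eps/(2R)$ and $g=(1-\gamma)f$. Let $\beta$ be the largest power of two with $\beta^2\le\gamma\sigma^3/(4H)$, and note that $\beta\le\sigma/2$. Consider the open convex set
\[
\Omega=\{x+iy:\ x\in\operatorname{int}K,\ \norm{y}<\beta\}\ \subseteq\ K+\sigma B_{\C}.
\]
Because $f$ is real on real points, its second-order Taylor term contributes nothing to the imaginary part of $f(x+iy)$. The contraction only has to absorb a cubic error there, which is why $\beta$ can be as large as about $\sqrt\gamma$.

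\begin{lemma}\label{lem:tube}
The map $g$ sends $\Omega$ into $\Omega$.
\end{lemma}

\begin{proof}
Fix $x+iy\in\Omega$. The function $\zeta\mapsto f(x+\zeta y)$ is holomorphic and bounded by $H$ for $|\zeta|<\sigma/\beta$. Write it as $\sum_ja_j\zeta^j$. The coefficients $a_j$ are real vectors, since the function is real for small real $\zeta$.

We have $a_0=f(x)$. Nonexpansiveness gives $\norm{a_1}\le\norm{y}<\beta$, and Cauchy's estimates give $\norm{a_j}\le H(\beta/\sigma)^j$. Now evaluate at $\zeta=i$ and separate the even terms from the odd terms. Using $\beta/\sigma\le1/2$ and the choice of $\beta$, we obtain
\begin{align*}
\norm{\re f(x+iy)-f(x)}&\le2H\beta^2/\sigma^2\le\gamma/2,\\
\norm{\im f(x+iy)}&\le\beta+2H\beta^3/\sigma^3\le(1+\gamma/2)\beta .
\end{align*}
By the first inequality, $\re g(x+iy)=(1-\gamma)f(x)+\gamma b$ for some $b$ with $\norm{b}\le1/2$. Here $f(x)\in K$ and $b\in\operatorname{int}K$, so this point lies in $\operatorname{int}K$. By the second inequality, $\norm{\im g(x+iy)}\le(1-\gamma)(1+\gamma/2)\beta<\beta$.
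\end{proof}

\subsection{Running the algorithm on the tube}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By~\eqref{eq:cx} and $\beta\le1\le R$, we have
\[
\beta B_{\C}\subseteq\Omega\subseteq2R\,B_{\C}.
\]
The set $\beta B_{\C}$ is the open unit ball of the norm $\norm{\cdot}_{\C}/\beta$, which is $(2\rho/\beta)$-conditioned. By Lemma~\ref{lem:tube}, the map $g$ with this norm is an instance of
\[
\Holo(\eps/2,\ \alpha,\ 2\rho/\beta,\ k),\qquad\text{where }\alpha=2R/\beta=O(S).
\]
The logarithmic parameter of this instance is $O(L)$.

Run Algorithm~\ref{alg:main} on it. The map $g$ is real at real points, so every query is a real point of $\Omega$ and hence a point of $K$. Each query is answered by one call to the oracle for $f$. The output $x\in K$ satisfies $\norm{g(x)-x}\le\beta\eps/2$, and therefore
\[
\norm{f(x)-x}\le\gamma\norm{f(x)}+\beta\eps/2\le\eps .
\]
The query and time bounds follow from the formal version of Theorem~\ref{thm:holo}.
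\end{proof}

\section*{Acknowledgment and AI disclosure}
This work was prompted by the paper of Chen, Li and Yannakakis~\cite{CLY26}. It was produced by an AI system and has not been independently refereed.

\end{document}
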